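# The integral magnitude cohomology ring of oriented matroids and their complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the integral magnitude cohomology ring of the tope graph of an oriented matroid, including all signs. We then construct a canonical multiplicative Varchenko–Gelfand filtration over $\mathbb Z$ whose graded ranks recover the motivic zeta function. The ring and the filtration were previously known only mod 2. Our results hold for all complexes of oriented matroids (COMs), and we show that magnitude homology characterizes the tope graphs of COMs among partial cubes.

## 1. Previous results and what is new

Let $G$ be the tope graph of a simple oriented matroid with underlying matroid $M$. Let $Z_M(x,T)$ be the motivic zeta function of Jensen–Kutler–Usatine [JKU]. Koizumi [K2] proved the following.

- **Theorem A.** $\operatorname{Mag}(G;q)=Z_M(-1,q)$.
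- **Theorem B.** The mod 2 magnitude cohomology of $G$ has a canonical multiplicative filtration whose graded dimensions recover $Z_M(x,T)$.

These theorems build on three results for real hyperplane arrangements, which [K2] extends to oriented matroids: the face decomposition of magnitude (Koizumi–Liu [KL]), the integral homology groups (Koizumi [K1], including affine arrangements), and the mod 2 cup product (Liu [L]). A related integral computation is Benson's presentation of the cohomology of the nilCoxeter algebra [B].

As recorded in [K2, §7], an integral cup product formula was conjectural even for arrangements [L, Conjecture 7.4], and no integral filtration was constructed. This paper proves the following.

1. **The integral ring** (Theorem 1). We give a basis, a multiplication table with explicit signs, and a presentation. This is new even for central arrangements.
2. **Theorem B over $\mathbb Z$** (Theorem 2), and hence over every commutative ring.
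3. **Extension to COMs.** Both results, and Theorem A, hold for every simple COM. This class contains oriented matroids, affine oriented matroids, arrangements in open convex sets, and lopsided sets.
4. **Sharpness** (Theorem 3). The underlying vanishing theorem fails for every finite partial cube that is not the tope graph of a COM.

The signs in an integral multiplication table depend on the choice of generators. We use generators normalized by chirotopes and do not compare this normalization with that of [L]. Our proofs do not use the homology or product computations of [K1, K2, L].

## 2. Setting and statements

### COMs

Let $E$ be finite, and identify signs with $1,-1,0$. For sign vectors we use the usual composition $X\circ Y$, separation set $S(X,Y)$, zero set $Z(X)$ and order $0<\pm$. For $F\subseteq E$, the vector $X\setminus F$ has the coordinates in $F$ set to zero, and $\varepsilon_FX$ has them reversed. For $w\in\mathbb N^E$, the map $\varepsilon_w$ reverses the coordinates where $w$ is odd.

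A *COM* [BCK] is a nonempty set $\mathcal L$ of sign vectors, called covectors, that satisfies strong elimination and *face symmetry*: $X\circ(-Y)\in\mathcal L$ for all $X,Y\in\mathcal L$. It is closed under composition, and it is an oriented matroid exactly when $0\in\mathcal L$.

We fix a *simple* COM $\mathcal L$. This means that each $X_e$, and each product $X_eX_f$ with $e\ne f$, takes all three values on $\mathcal L$. Its set $\mathcal T$ of zero-free covectors, or *topes*, induces an isometric subgraph $G$ of the cube $\{\pm\}^E$.

We use three standard facts.

**(C1)** COMs are closed under direct sums, restrictions $\mathcal L|A$, nonempty contractions $\mathcal L/A$, and passage to *fibres* $\{X:X|_A=C|_A\}$ with $C$ a tope [BCK].

**(C2)** Every COM, with its order reversed, is the face poset of a contractible regular CW complex. The dimension of the cell $X$ is the rank of the oriented matroid obtained by restricting to $Z(X)$ [BCK, §11]; see also [MSS].

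Write $Q$ for the complex of $\mathcal L$. Its vertices are the topes, and fibres are contractible subcomplexes.

A *flat* is the zero set of a covector. For a flat $F$, let $M_F$ be the matroid of $\mathcal L|F$ and $r(F)$ its rank. Since $Z(X\circ Y)=Z(X)\cap Z(Y)$, the flats of $M_F$ are the flats of $\mathcal L$ contained in $F$. A *basis of $F$* means a basis of $M_F$.

**(C3)** The oriented matroid $\mathcal L|F$ has two chirotopes $\pm\chi_F$. They are alternating sign functions on ordered bases. If $(\mathbf b,e)$ and $(\mathbf b,f)$ are bases and $Y$ is a covector whose zero set is the closure of $\mathbf b$, then $\chi_F(\mathbf b,e)\chi_F(\mathbf b,f)=Y_eY_f$ [BLSWZ, §3.5].

Fix one $\chi_F$ for each flat, with $\chi_\varnothing=1$.

If $C\in\mathcal T$ and $C\setminus F\in\mathcal L$, face symmetry gives $\varepsilon_FC\in\mathcal T$ and
$$C\setminus F'\in\mathcal L\iff(\varepsilon_FC)\setminus F'\in\mathcal L\qquad(F'\subseteq F).\tag{1}$$

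### Magnitude cohomology

A *chain* is a tuple $(C_0,\dots,C_k)$ of vertices of $G$ with consecutive entries distinct. Its *crossing vector* is $w=\sum_i\mathbf 1_{S(C_{i-1},C_i)}$, and its length is $|w|=\sum_ew_e$. Necessarily $C_k=\varepsilon_wC_0$.

Say that $D$ is *between* $C$ and $C'$ if $S(C,D)\cap S(D,C')=\varnothing$. The magnitude differential [HW] is $\partial=\sum_{i=1}^{k-1}(-1)^i\partial_i$. Here $\partial_i$ deletes $C_i$ if it is between its neighbours, and is zero otherwise.

Let $\mathrm{MC}_{*,w}(C)$ be the integral complex of chains that start at $C$ and have crossing vector $w$. Let $\mathrm{MH}_{*,w}(C)$ be its homology. Integral magnitude cohomology $\mathrm{MH}=\bigoplus\mathrm{MH}^{k,w}$ is a ring [H] under
$$(fg)(C_0,\dots,C_{a+b})=f(C_0,\dots,C_a)\,g(C_a,\dots,C_{a+b}).$$
We have $\mathrm{MH}^{0,0}=\mathbb Z^{\mathcal T}$. Let $\delta_C$ be the indicator function of $C$, so that $\delta_C\mathrm{MH}^{*,w}$ is the cohomology of $\mathrm{MC}_{*,w}(C)$.

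### Weights and signs

Put $U_j(w)=\{e:w_e\ge j\}$. Let $\mathcal W$ be the set of $w\in\mathbb N^E$ such that $U_j(w)$ is a flat for all $j\ge1$. For $w\in\mathcal W$ put
$$\kappa(w)=\sum_{j\ge1}r(U_j(w)),\qquad \mathcal T_w=\{C\in\mathcal T:C\setminus U_j(w)\in\mathcal L\text{ for all }j\ge1\}.$$
Call $\alpha,\beta\in\mathcal W$ *compatible* if $\alpha+\beta\in\mathcal W$ and $\kappa(\alpha+\beta)=\kappa(\alpha)+\kappa(\beta)$.

Let $B=(b_1,\dots,b_n)$ be a basis of a flat containing $\operatorname{supp}w$. Then
$$\sum_{b\in B}w_b=\sum_{j\ge1}|B\cap U_j(w)|\le\kappa(w).\tag{2}$$
Call $B$ *adapted* to $w$ if equality holds. Equivalently, $B\cap U_j(w)$ is a basis of $U_j(w)$ for all $j\ge1$.

Consider the skew polynomial ring
$$\Lambda_n=\mathbb Z\langle y_1,\dots,y_n\rangle/(y_iy_j+y_jy_i:i\ne j).$$
Its monomials $y_1^{m_1}\cdots y_n^{m_n}$, $m\in\mathbb N^n$, form a basis. If $B\cap F=\{b_{i_1},\dots,b_{i_r}\}$ is a basis of a flat $F$, put
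$$\xi_B(F)=\chi_F(b_{i_1},\dots,b_{i_r})\,y_{i_1}\cdots y_{i_r}.$$
If $B$ is adapted to $w$, put
$$\xi_B(w)=\xi_B(U_1(w))\,\xi_B(U_2(w))\cdots=\pm\prod_iy_i^{w_{b_i}}.$$

Let $\alpha,\beta$ be compatible, and let $B$ be a basis of $\operatorname{supp}(\alpha+\beta)$ adapted to $\alpha+\beta$. By (2), $B$ is adapted to both $\alpha$ and $\beta$. Define $\sigma_B(\alpha,\beta)=\pm1$ by
$$\xi_B(\alpha)\,\xi_B(\beta)=\sigma_B(\alpha,\beta)\,\xi_B(\alpha+\beta).\tag{3}$$
This sign does not depend on the ordering of $B$.

**Theorem 1.** *Each flat $F$ has a class $\theta_F\in\mathrm{MH}^{r(F),\mathbf 1_F}$, canonically determined by $\chi_F$, with $\theta_\varnothing=1$. For $w\in\mathcal W$ put $u_w=\theta_{U_1(w)}\theta_{U_2(w)}\cdots$. Then the following hold.*

**(a)** *$\mathrm{MH}^{k,w}=0$ unless $w\in\mathcal W$ and $k=\kappa(w)$. In that case $\{\delta_Cu_w:C\in\mathcal T_w\}$ is a $\mathbb Z$-basis, and $\delta_Cu_w=0$ for $C\notin\mathcal T_w$.*

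**(b)** *The sign $\sigma(\alpha,\beta)=\sigma_B(\alpha,\beta)$ is independent of $B$, and*
$$(\delta_Cu_\alpha)(\delta_Du_\beta)=\begin{cases}\sigma(\alpha,\beta)\,\delta_Cu_{\alpha+\beta}&\text{if }\alpha,\beta\text{ are compatible and }D=\varepsilon_\alpha C,\\0&\text{otherwise.}\end{cases}$$

**(c)** *The ring $\mathrm{MH}$ is generated by the $\delta_C$ and $\theta_F$, subject only to these relations:*

- *The $\delta_C$ are orthogonal idempotents with sum $1=\theta_\varnothing$.*
- *$\delta_C\theta_F=\theta_F\delta_{\varepsilon_FC}$ if $C\setminus F\in\mathcal L$, and $\delta_C\theta_F=0$ otherwise.*
- *$\theta_F\theta_{F'}=0$ unless $F\cup F'$ is a flat and $r(F)+r(F')=r(F\cup F')+r(F\cap F')$. In that case*
$$\theta_F\theta_{F'}=\chi_F(A,K)\,\chi_{F'}(A',K)\,\chi_{F\cup F'}(A,K,A')\,\chi_{F\cap F'}(K)\;\theta_{F\cup F'}\theta_{F\cap F'},$$
*where $K$, $(A,K)$ and $(A',K)$ are any ordered bases of $F\cap F'$, $F$ and $F'$.*

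For example, three concurrent lines in the plane give $\theta_e\theta_f=0$ for $e\ne f$, and $\theta_e\theta_E=-\theta_E\theta_e$.

### The filtration and the zeta function

Let $h_e\in\mathbb Z^{\mathcal T}$ be the indicator of $C_e=+$. The Varchenko–Gelfand filtration has $P_p$ equal to the $\mathbb Z$-span of the products $h_A=\prod_{e\in A}h_e$ with $|A|\le p$. Define
$$\mathsf F_p\mathrm{MH}=\bigoplus_{w\in\mathcal W}P_p\,u_w .$$

For a COM $\mathcal K$ with a zero-free covector, put $\pi_{\mathcal K}(s)=\sum_F\mu(\varnothing,F)(-s)^{r(F)}$. The sum is over its poset of flats, and $\mu$ is the Möbius function. For $w\in\mathcal W$ define the initial COM $\mathcal L_w$, and then the zeta function, by
$$\mathcal L_w=\bigoplus_{j\ge0}(\mathcal L|U_j(w))/U_{j+1}(w),\qquad Z_{\mathcal L}(x,T)=\sum_{w\in\mathcal W}\pi_{\mathcal L_w}(-x^{-1})\,x^{-\kappa(w)}T^{|w|}.$$
This series depends only on the family of flats. For an oriented matroid, $\pi_{\mathcal L_w}(-x^{-1})$ is $x^{-r(E)}$ times the characteristic polynomial of the initial matroid $M_w$. Hence $Z_{\mathcal L}=Z_M$ in that case; see [K2, §2.2].

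**Theorem 2.**

**(a)** *The filtration $\mathsf F$ is multiplicative and independent of the chosen chirotopes. It is preserved by relabeling and reorientation, and it is the Varchenko–Gelfand filtration in length zero. For oriented matroids, its reduction mod 2 is the filtration of [K2].*

**(b)** *All graded pieces are free abelian, and*
$$Z_{\mathcal L}(x,T)=\sum_{p,k,w}(-1)^p\operatorname{rank}\bigl(\operatorname{gr}^{\mathsf F}_p\mathrm{MH}^{k,w}\bigr)\,x^{-p-k}\,T^{|w|}.$$
*In particular, $\operatorname{Mag}(G;q)=Z_{\mathcal L}(-1,q)$.*

**(c)** *We have $\operatorname{gr}^{\mathsf F}\mathrm{MH}=\bigoplus_w(\operatorname{gr}^P\mathbb Z^{\mathcal T_w})\,u_w$. Let $f,g$ be polynomials in the classes $a_e=[h_e]$, and obtain $g^\alpha$ from $g$ by substituting $(-1)^{\alpha_e}a_e$ for $a_e$. Then*
$$(fu_\alpha)(gu_\beta)=\sigma(\alpha,\beta)\,f g^\alpha\,u_{\alpha+\beta}$$
*for compatible $\alpha,\beta$, and the product is zero otherwise.*

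The homology groups and graded pieces are free, so both theorems pass to any commutative coefficient ring by base change.

### Sharpness

A finite *partial cube* is an isometric subgraph of $\{\pm\}^E$; we assume no coordinate is constant. The embedding is unique up to signed permutations of $E$ [Dj]. The complexes $\mathrm{MC}_{*,w}(C)$ are defined as before. Let $G(C,F)$ be the set of vertices $D$ with $S(C,D)\subseteq F$. Call $(C,F)$ *antipodal* if $\varepsilon_F$ preserves $G(C,F)$.

**Theorem 3.** *For a finite partial cube $G$, the following are equivalent.*

1. *$G$ is the tope graph of a simple COM.*
2. *$\mathrm{MH}_{*,w}(C)=0$ whenever $(C,\operatorname{supp}w)$ is not antipodal.*
3. *The Euler characteristic of $\mathrm{MC}_{*,w}(C)$ is zero whenever $(C,\operatorname{supp}w)$ is not antipodal.*

## 3. The homology groups

The double complex in this section is a chain-level form of the face decomposition of [KL]. It gives the localization and periodicity theorems of [K1, K2] in one step, for all COMs.

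For topes $C,D$, let $J(C,D)$ be spanned by the cells $X\le C$ with $Z(X)\subseteq S(C,D)$. Its differential is the cellular boundary, with all cells $Y\not\le C$ discarded.

**Lemma 4.** *$J(C,C)$ is $\mathbb Z$ in degree zero, and $J(C,D)$ is exact for $D\ne C$.*

*Proof.* The first claim is clear. Suppose $S=S(C,D)\ne\varnothing$, and let $Q'$ be the fibre of covectors that agree with $C$ outside $S$. For $e\in S$ put $Q'_e=\{X\in Q':X_e=D_e\}$. Then $J(C,D)$ is the relative cellular complex of $(Q',\bigcup_eQ'_e)$.

Every intersection of some of the $Q'_e$ is a fibre containing $D$, so it is contractible. By Mayer–Vietoris their union is acyclic. Since $Q'$ is also acyclic, the relative complex is exact. ∎

**Proposition 5.** *Let $w\ne0$ and $F=\operatorname{supp}w$. If $C\setminus F\notin\mathcal L$, then $\mathrm{MH}_{*,w}(C)=0$. Otherwise*
$$\mathrm{MH}_{k,w}(C)\cong\mathrm{MH}_{k-r(F),\,w-\mathbf 1_F}(\varepsilon_FC).$$

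*Proof.* Let $N_{p,q}$ be free on the symbols $(X;D_0,\dots,D_q)$ such that:

- $X\le C$ is a $p$-cell with $Z(X)\subseteq S(C,D_0)$;
- $(D_0,\dots,D_q)$ is a chain with crossing vector $w-\mathbf 1_{S(C,D_0)}$.

We allow $D_0=C$, and we set $D_{-1}=C$. Let $d'$ act on $X$ by the differential of $J(C,D_0)$. Let $d''=\sum_{j=0}^{q-1}(-1)^j\partial_j$, where $\partial_j$ deletes $D_j$ if it is between $D_{j-1}$ and $D_{j+1}$, and is zero otherwise.

When $D_0$ is deleted we have $S(C,D_0)\subseteq S(C,D_1)$, so $d''$ is well defined. It squares to zero for the same reason as $\partial$, and it commutes with $d'$. Thus $N$ is a finite double complex.

By Lemma 4, the $d'$-homology is spanned by the symbols with $X=D_0=C$. The term $\partial_0$ induces zero on it, so this homology is the complex $\mathrm{MC}_{*,w}(C)$. Hence $H_*(\operatorname{Tot}N)=\mathrm{MH}_{*,w}(C)$.

Now fix $X$, put $A=Z(X)$, and consider the corresponding $d''$-complex $N^X$. If $A\not\subseteq F$, it is zero. If $A=F$, then $D_0=\varepsilon_FC$ and $\partial_0=0$, so
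$$N^X=\mathrm{MC}_{*,w-\mathbf 1_F}(\varepsilon_FC),$$
placed in column $r(F)$. It therefore suffices to show that $N^X$ is exact when $A\subsetneq F$.

In this case each generator has an entry $D_i\not\ge X$. Take the least such $i\ge0$, and call $(D_i,\dots,D_q)$ the tail. Filter $N^X$ by the number of entries in the tail. Deleting a tail entry lowers this number, so the associated graded differential is $\bar d=\sum_{j<i}(-1)^j\partial_j$.

Put $g=X\circ D_i$. This tope is between $D_i$ and every tope $\ge X$. Define
$$\eta(X;D_0,\dots,D_q)=(-1)^i(X;D_0,\dots,D_{i-1},g,D_i,\dots,D_q),$$
with value zero if $i\ge1$ and $D_{i-1}=g$. When $i=0$ we have $g=\varepsilon_AC$, so the result is again a generator.

We check that $\bar d\eta+\eta\bar d=\mathrm{id}$.

- Suppose $i\ge1$ and $D_{i-1}=g$. The only nonzero term deletes $g$ and reinserts it, which gives the identity.
- Otherwise, inserting and then deleting $g$ gives the identity, and the terms deleting $D_j$ for $j<i$ cancel in pairs. For $j=i-1$ this uses that $D_{i-1}$ is between $D_{i-2}$ and $D_i$ exactly when it is between $D_{i-2}$ and $g$. That holds because $S(D_{i-2},D_{i-1})\subseteq A$ and $g|_A=D_i|_A$.

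So the associated graded complex is exact, and hence so is $N^X$. ∎

**Corollary 6.** *Both $\mathrm{MH}_{k,w}(C)$ and $\delta_C\mathrm{MH}^{k,w}$ are isomorphic to $\mathbb Z$ if $w\in\mathcal W$, $C\in\mathcal T_w$ and $k=\kappa(w)$. Otherwise both vanish.*

*Proof.* For homology, induct on $|w|$ using Proposition 5, statement (1), and $U_j(w-\mathbf 1_F)=U_{j+1}(w)$ for $j\ge1$. The case $w=0$ is clear. For cohomology, apply the universal coefficient theorem. ∎

## 4. The ring structure

We compute products by evaluating cohomology classes on weighted cubes inside $\mathcal T$.

### Boxes

A *box* consists of disjoint *blocks* $\Delta_1,\dots,\Delta_n\subseteq E$, *marks* $b_i\in\Delta_i$, and a set $V\subseteq\mathcal T$ that is one orbit of the group generated by the $\varepsilon_{\Delta_i}$.

The main examples are *flag boxes*, which also appear in [L, K2]. Take flats $\varnothing=F_0\subset\dots\subset F_n$ with $r(F_i)=i$, and covectors $X_i$ with $Z(X_i)=F_i$. Put
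$$\Delta_i=F_i\setminus F_{i-1},\qquad V=\{X_n\circ(\pm X_{n-1})\circ\dots\circ(\pm X_0)\}.$$
Every choice of marks is then a basis of $F_n$. We use two sources of flag boxes.

- **(B1)** An ordered basis $(b_1,\dots,b_n)$ of $F$ gives a flag box in which $F_i$ is the closure of $\{b_1,\dots,b_i\}$. Here $X_n$ may be any covector with zero set $F$.
- **(B2)** Every $C\in\mathcal T_w$ lies in a flag box whose flag ends at $U_1(w)$ and contains all $U_j(w)$, $j\ge1$. To obtain the $X_i$, refine the chain of cells $C\setminus U_j(w)$ to a chain with one cell in each dimension from $0$ to $r(U_1(w))$.

Fix a box, a tope $C\in V$ and a word $\mathbf i=i_1\cdots i_k$ in $\{1,\dots,n\}$. Put $C_0=C$ and $C_s=\varepsilon_{\Delta_{i_s}}C_{s-1}$. Define a signed chain, and the evaluation of a $k$-cochain $f$, by
$$[C;\mathbf i]=\Bigl(\prod_{s=1}^k(C_s)_{b_{i_s}}\Bigr)(C_0,\dots,C_k),\qquad \rho_C(f)=\sum_{\mathbf i}f([C;\mathbf i])\,y_{i_1}\cdots y_{i_k}\in\Lambda_n.$$

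For $0<s<k$ we have
$$\sum_{\mathbf i}\partial_s[C;\mathbf i]\otimes y_{i_1}\cdots y_{i_k}=0.\tag{4}$$
Indeed, terms with $i_s=i_{s+1}$ vanish, and the others cancel when these two letters are exchanged. So $\rho_C$ is defined on cohomology.

Suppose $f$ has crossing vector $\alpha=\sum_i m_i\mathbf 1_{\Delta_i}$. Splitting each word into two parts gives
$$\rho_C(fg)=\rho_C(f)\,\rho_{\varepsilon_\alpha C}(g).\tag{5}$$

### The classes $\theta_F$

Call a box an *$F$-box* if its blocks partition the flat $F$ and its marks form a basis of $F$. It need not be a flag box.

**Proposition 7.** *Let $F$ be a flat of rank $r\ge1$. There is a unique $\theta_F\in\mathrm{MH}^{r,\mathbf 1_F}$ such that, for every $F$-box and every $C\in V$,*
$$\rho_C(\theta_F)=\chi_F(b_1,\dots,b_r)\,y_1\cdots y_r.\tag{6}$$

*Proof.* We use the acyclic carrier theorem [Mu, §13]. It says that an acyclic carrier carries an augmentation-preserving chain map, and that any two such maps are homotopic by a homotopy that it also carries.

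*Step 1: a cocycle.* Let $O_*$ be the complex of all tuples of topes, with the full simplicial boundary $d$. For a tuple $\tau$, let $Q(\tau)$ be the fibre obtained by fixing the coordinates that are constant along $\tau$. This is an acyclic carrier. Choose a chain map $\phi:O_*\to C_*(Q)$ carried by it.

Let $\tau$ be a chain that starts at $C$ and has crossing vector $\mathbf 1_F$. All cells of $Q(\tau)$ have zero set inside $F$. Hence $\dim Q(\tau)\le r$, and the only possible $r$-cell is $C\setminus F$.

An *end face* of $\tau$ is a tuple $\tau'$ obtained by deleting the first or last entry. Some coordinate of $F$ is constant along $\tau'$, so $\dim Q(\tau')<r$. Also, $d\tau-\partial\tau$ is a combination of end faces, because every interior entry of $\tau$ is between its neighbours.

For $\tau$ of degree $r$, define $\theta(\tau)$ by $\phi(\tau)=\theta(\tau)\,[C\setminus F]$. Set $\theta(\tau)=0$ if $C\setminus F\notin\mathcal L$. If $\tau$ has degree $r+1$, then $\phi$ kills $\tau$ and its end faces for dimension reasons. Hence $\phi(\partial\tau)=0$, and $\theta$ is a magnitude cocycle.

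*Step 2: its value on a box.* Fix an ordered basis $B=(b_1,\dots,b_r)$ of $F$, and let $I=[-1,1]$. Index the faces of the cube $I^r$ by sign vectors on $B$, with $0$ denoting a free coordinate. Choose a chain map $\psi_B:C_*(Q)\to C_*(I^r)$ carried by the assignment of the closed face $X|_B$ to $X$. For $Z(X)=F$, define the integer $o_X(B)$ by
$$\psi_B[X]=o_X(B)\,[I^r].$$

For each $b\in B$ there is a chain map $p_b:O_*\to C_*(I)$. It sends $C$ to the vertex $C_b$, sends $(C,D)$ to $\frac12(D_b-C_b)[I]$, and vanishes in higher degrees. Let $a$ be the iterated Alexander–Whitney diagonal followed by $p_{b_1}\otimes\dots\otimes p_{b_r}$. In degree $r$,
$$a(C_0,\dots,C_r)=\prod_{s=1}^r\tfrac12\bigl((C_s)_{b_s}-(C_{s-1})_{b_s}\bigr)\,[I^r].$$
Both $a$ and $\psi_B\phi$ are carried by the assignment to $\tau$ of the smallest face containing $\tau|_B$. So $\psi_B\phi-a=d\eta+\eta d$ for a homotopy $\eta$ with the same carrier.

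Take an $F$-box with marks $B$ and a tope $C\in V$. Put
$$z=\sum_{\pi\in S_r}\operatorname{sgn}(\pi)\,[C;\pi],$$
so that $\rho_C(\theta)=\theta(z)\,y_1\cdots y_r$.

By (4), $\partial z=0$. Hence $dz$ is a combination of end faces, each carried by a proper face of $I^r$. For dimension reasons, $\eta(dz)=0$ and $\eta(z)=0$. Therefore
$$\psi_B\phi(z)=a(z)=[I^r],$$
since only the identity permutation contributes to $a(z)$.

In particular $\phi(z)\ne0$, so $X=C\setminus F$ is a covector, and $\theta(z)\,o_X(B)=1$. Thus
$$\theta(z)=o_X(B)=\pm1.\tag{7}$$
The value $o_X(B)$ does not depend on the blocks.

*Step 3: identifying the sign.* Fix $X$ with $Z(X)=F$. By (B1), equation (7) applies to every ordered basis of $F$. Renumbering the blocks multiplies $z$ by the sign of the permutation, so $o_X$ is alternating.

Bases $(\mathbf b,e)$ and $(\mathbf b,f)$ are two markings of one flag box. Changing the last mark from $e$ to $f$ multiplies $z$ by $C_eC_f=(X_{r-1})_e(X_{r-1})_f$. This is the exchange rule in (C3).

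So $o_X\chi_F$ is invariant under permutations and single basis exchanges, and is therefore constant. Orient each cell $X$ so that $o_X=\chi_F$. The class $\theta_F=[\theta]$ then satisfies (6).

*Step 4: uniqueness.* By Corollary 6, each nonzero summand $\delta_C\mathrm{MH}^{r,\mathbf 1_F}$ is infinite cyclic. For the box in (B2), the map $\rho_C$ is nonzero on this summand, and hence injective. ∎

Consider a box whose blocks partition a flat and whose marks $B$ form a basis of that flat. Suppose $w=\sum_i m_i\mathbf 1_{\Delta_i}\in\mathcal W$ and $B$ is adapted to $w$. Then the blocks inside each nonempty $U_j(w)$ form a $U_j(w)$-box through any tope of $V$. By (5) and (6),
$$\rho_C(u_w)=\xi_B(w)\qquad(C\in V).\tag{8}$$

### Proof of Theorem 1

**(a)** The vanishing statements follow from Corollary 6. For $C\in\mathcal T_w$, use the box in (B2). By (8), $\rho_C(\delta_Cu_w)$ is a monomial with coefficient $\pm1$. Hence $\delta_Cu_w$ generates the infinite cyclic group $\delta_C\mathrm{MH}^{\kappa(w),w}$.

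**(b)** The class $\delta_Cu_\alpha\delta_D$ equals $\delta_Cu_\alpha$ if $D=\varepsilon_\alpha C$, and is zero otherwise. So it suffices to compute $u_\alpha u_\beta$. If $\alpha,\beta$ are not compatible, this product lies in a zero group by (a).

Suppose they are compatible. Put $\gamma=\alpha+\beta$ and $U_j=U_j(\gamma)$. By (a), we can write
$$u_\alpha u_\beta=\sum_{C\in\mathcal T_\gamma}c(C)\,\delta_Cu_\gamma .$$

Take a flag box whose flag ends at $U_1$ and contains every $U_j$. Then $V\subseteq\mathcal T_\gamma$. Every marking $B$ is adapted to $\gamma$, hence to $\alpha$ and $\beta$.

In particular, $\sum_{b\in B}\alpha_b=\kappa(\alpha)$ for every marking. Changing one mark at a time shows that $\alpha$ is constant on each block. The same holds for $\beta$. So (8) applies to all three weights, and (3) and (5) give
$$c(C)=\sigma_B(\alpha,\beta)\qquad\text{for every }C\in V\text{ and every marking }B.\tag{9}$$

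By (B2), these boxes cover $\mathcal T_\gamma$. It remains to show that $\sigma_B$ is independent of $B$.

The bases adapted to $\gamma$ are the bases of the matroid $\bigoplus_{j\ge1}M_{U_j}/U_{j+1}$. So it suffices to compare adapted bases $B$ and $B'=B-e+f$. Here $\gamma_e=\gamma_f$. Order $B$ by decreasing $\gamma$, with $e$ last among the elements of its weight. The flag given by (B1) contains every $U_j$, and $e,f$ lie in the same block. Thus $B$ and $B'$ are markings of one box, and (9) gives $\sigma_B=\sigma_{B'}$.

**(c)** The first two families of relations follow from the definitions and (a). The third is (b) for $\alpha=\mathbf 1_F$ and $\beta=\mathbf 1_{F'}$. Its sign comes from the identity $(y_Ay_K)(y_{A'}y_K)=(y_Ay_Ky_{A'})\,y_K$, where $y_A$ is the ordered product of the variables belonging to $A$.

Let $R$ be the ring with the stated presentation. By the first two families, $R$ is spanned by words $\delta_C\theta_{F_1}\cdots\theta_{F_m}$. We sort these words as in [L]. If $F_i\not\supseteq F_{i+1}$, the third relation either kills the word or replaces it by one with smaller $\sum_jj|F_j|$. So the elements $\delta_Cu_w$ span $R$.

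Suppose $C\notin\mathcal T_w$, and let $j$ be least with $C\setminus U_j(w)\notin\mathcal L$. Move $\delta_C$ past the first $j-1$ factors of $u_w$. By (1), the resulting idempotent kills the next factor. So the elements $\delta_Cu_w$ with $C\in\mathcal T_w$ already span $R$. They map to a basis of $\mathrm{MH}$, and hence $R\cong\mathrm{MH}$. ∎

## 5. The integral filtration

We need the graded ranks of the Varchenko–Gelfand ring of a COM. This ring and a no-broken-circuit basis for it are described in [DPW]. We include a proof of the form we use.

**Lemma 8.** *Let $\mathcal K$ be a COM whose set $\mathcal T'$ of zero-free covectors is nonempty. Then $\operatorname{gr}^P_p\mathbb Z^{\mathcal T'}$ is free, and its rank is the coefficient of $s^p$ in $\pi_{\mathcal K}(s)$.*

*Proof.* Order $E$. Call $A\subseteq E$ an *nbc set* if it lies in a flat and contains no broken circuit of $M_F$, where $F$ is the smallest such flat. By the Whitney–Rota theorem [Bj], exactly $(-1)^{r(F)}\mu(\varnothing,F)$ nbc sets have smallest flat $F$, and each has size $r(F)$.

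We claim that the $h_A$, for nbc sets $A$ with $|A|\le p$, span $P_p$.

Suppose first that $A$ lies in no flat. Then some sign pattern on $A$ is attained by no element of $\mathcal T'$. Otherwise, repeated strong elimination would give $\mathcal K|A=\{+,-,0\}^A$, and some covector would vanish on $A$. The indicator polynomial of the missing pattern vanishes on $\mathcal T'$, so $h_A\in P_{|A|-1}$.

Next let $\Gamma=\Gamma^+\sqcup\Gamma^-$ be a signed circuit of some $\mathcal K|F$. Orthogonality gives
$$\prod_{\Gamma^+}h_e\prod_{\Gamma^-}(h_e-1)=0=\prod_{\Gamma^+}(h_e-1)\prod_{\Gamma^-}h_e.$$
Subtracting gives $\sum_{e\in\Gamma}\pm h_{\Gamma-e}\in P_{|\Gamma|-2}$. So if $A$ contains $\Gamma-\min\Gamma$, then modulo $P_{|A|-1}$ the monomial $h_A$ is an integral combination of lexicographically smaller ones. The claim follows by induction.

Let $n(F)$ be the number of covectors with zero set $F$. For each flat $A$, the complex of $\mathcal K/A$ is contractible, so
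$$\sum_{F\supseteq A}(-1)^{r(F)-r(A)}n(F)=1.$$
Möbius inversion gives $|\mathcal T'|=n(\varnothing)=\pi_{\mathcal K}(1)$, which is the number of nbc sets. The nbc monomials span $P_{|E|}=\mathbb Z^{\mathcal T'}$, so they form a basis. Those of degree at most $p$ are therefore a basis of $P_p$. ∎

### Proof of Theorem 2

A chain with crossing vector $w$ that starts at $C$ ends at $\varepsilon_wC$. Hence
$$u_wh_e=\begin{cases}h_eu_w&\text{if }w_e\text{ is even},\\(1-h_e)u_w&\text{if }w_e\text{ is odd}.\end{cases}\tag{10}$$
In particular, $u_wP_p=P_pu_w$.

**(a)** The sign in Theorem 1(b) does not depend on the tope, so $u_\alpha u_\beta$ is $0$ or $\pm u_{\alpha+\beta}$. Therefore
$$(P_pu_\alpha)(P_qu_\beta)\subseteq P_{p+q}\,u_\alpha u_\beta\subseteq\mathsf F_{p+q}\mathrm{MH}.$$

By the uniqueness in Proposition 7, negating $\chi_F$ negates $\theta_F$. Relabeling preserves (6). Reorienting $e$ negates both sides of (6) if $e$ is a mark, and changes neither side otherwise. So each $u_w$ is canonical up to one overall sign, and $\mathsf F$ is canonical.

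Since $u_0=1$, the filtration in length zero is $P$. Modulo 2, the class $u_w$ is the sum $c_w$ of the nonzero classes of all endpoint summands. The filtration of [K2, §7.1] is $c_wP_p$, so the two agree.

**(b)** We first show, as in [K2, §6], that $\mathcal T_w$ is the set of zero-free covectors of $\mathcal L_w$. Write $U_j=U_j(w)$.

If $C\in\mathcal T_w$, the covectors $C\setminus U_{j+1}$ show that $C\in\mathcal L_w$. Conversely, let $C\in\mathcal L_w$ be zero-free. Choose $Y_j\in\mathcal L$ that vanishes on $U_{j+1}$ and equals $C$ on $U_j\setminus U_{j+1}$. Then $C\setminus U_j=Y_0\circ\dots\circ Y_{j-1}\in\mathcal L$ for all $j\ge1$, so $C\in\mathcal T_w$.

By Theorem 1(a), the map $f\mapsto fu_w$ is a filtered isomorphism $\mathbb Z^{\mathcal T_w}\to\mathrm{MH}^{\kappa(w),w}$. By Lemma 8, the graded pieces are free, with rank generating function $\pi_{\mathcal L_w}(s)$. Substituting $s=-x^{-1}$ and summing over $w$ gives the formula for $Z_{\mathcal L}$.

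At $x=-1$ the right side is $\sum_{k,w}(-1)^k\operatorname{rank}(\mathrm{MH}^{k,w})\,T^{|w|}$. This equals $\operatorname{Mag}(G;T)$ by the Euler characteristic formula of [HW].

**(c)** The decomposition follows from the same filtered isomorphisms. In the associated graded ring, (10) becomes $u_wa_e=(-1)^{w_e}a_eu_w$. Theorem 1(b) now gives the product. ∎

## 6. Proof of Theorem 3

If $C\setminus F$ is a covector of a COM, then $(C,F)$ is antipodal by face symmetry. So Proposition 5 gives 1⇒2. The implication 2⇒3 is immediate. We prove 3⇒1.

Let $\mathcal T$ be the vertex set of $G$. The sets $G(C,F)$ with $(C,F)$ antipodal are the *antipodal subgraphs* of $G$. Such a subgraph is *gated* exactly when $(C\setminus F)\circ D\in\mathcal T$ for all $D\in\mathcal T$. We use the following theorem of Knauer and Marc [KM].

> A partial cube is the tope graph of a COM if and only if all its antipodal subgraphs are gated. It is the tope graph of an oriented matroid if and only if, in addition, it is itself antipodal.

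**Generating series.** Take variables $q_e$ for $e\in E$, and write $q^w=\prod_e q_e^{w_e}$ and $q^A=q^{\mathbf 1_A}$. Let $\operatorname{eu}(C,w)$ be the Euler characteristic of $\mathrm{MC}_{*,w}(C)$. For $C,D\in\mathcal T$ and $F\subseteq E$, put
$$v(C,F,D)=\sum_{\operatorname{supp}w\subseteq F}\operatorname{eu}(C,w)\,q^w\,q^{S(\varepsilon_wC,D)\cap F}.$$

Let $H=G(C,F)$, and let $\mathsf K$ be the matrix $(q^{S(C',C'')})_{C',C''\in H}$. Expand $\mathsf K^{-1}=\sum_k(-1)^k(\mathsf K-1)^k$. This shows that $v(C,F,D)$ is the $C$-entry of $\mathsf K^{-1}$ applied to the vector $(q^{S(C',D)\cap F})_{C'\in H}$. There are two consequences.

- **(i)** $v(C',F,D)\ne0$ for some $C'\in H$.
- **(ii)** If $g=(C\setminus F)\circ D$ is a vertex, that vector is the $g$-column of $\mathsf K$. Then $v(C,F,D)$ is $1$ if $g=C$, and $0$ otherwise.

**A minimal counterexample.** Assume condition 3 holds and condition 1 fails. Then there are an antipodal subgraph $H=G(C,F)$ and a vertex $D$ with $D|_F\notin H|_F$. Put $A=S(C,D)\setminus F$, which does not depend on $C\in H$. Choose $H$ and $D$ with $(|F|,|A|)$ lexicographically minimal.

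By minimality, every proper antipodal subgraph of $H$ is gated in $G$. So $H|_F$ is the tope set of a simple oriented matroid, and Proposition 5 applies to chains in $H$.

For $C\in H$ write $v_C=v(C,F,D)$ and $S_C=S(C,D)\cap F$. Grouping weights by their support gives
$$v_C=\sum_{F'}(-1)^{r(F')}\,q^{F'}q^{S_C\setminus F'}\,v(\varepsilon_{F'}C,F',D).$$
The sum is over the $F'\subseteq F$ for which $(C\setminus F')|_F$ is a covector of this oriented matroid.

For $F'\ne F$, statement (ii) applies. The corresponding term is $\pm q^{S_C}$ if $F'\subseteq S_C$, and zero otherwise. Hence, for some integer $c_C$,
$$v_C=c_C\,q^{S_C}+(-1)^{r(F)}q^F\,v_{\varepsilon_FC}.$$

We have $S_C\ne F$ for all $C\in H$, since $D|_F\notin H|_F=-H|_F$. Applying the last identity twice shows that $(1-(q^F)^2)\,v_C$ is a polynomial of total degree less than $2|F|$.

Using (i), choose $C\in H$ with $v_C\ne0$. Expand $v_C$ as this polynomial times a geometric series. By the degree bound no cancellation occurs. So $v_C$ contains a monomial $q^m$ with $m\ge2\cdot\mathbf 1_F$ and $\operatorname{supp}m=F$.

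**The contradiction.** Since $D\ne C$, statement (ii) gives $v(C,E,D)=0$. The terms of this series with $\operatorname{supp}w\subseteq F$ sum to $q^Av_C$. So the monomial $q^Aq^m$ must be cancelled by another term. That is, some $w$ satisfies
$$\operatorname{eu}(C,w)\ne0,\qquad \operatorname{supp}w\not\subseteq F,\qquad w+\mathbf 1_{S(\varepsilon_wC,D)}=m+\mathbf 1_A.$$
Its support $F^+$ therefore satisfies $F\subsetneq F^+\subseteq F\cup A$.

By condition 3, $\varepsilon_{F^+}$ preserves $G(C,F^+)$. It therefore maps $H$ onto $H'=G(\varepsilon_{F^+}C,F)$, and $H'|_F=-H|_F=H|_F$. So $H'$ is antipodal and $D|_F\notin H'|_F$.

The coordinates outside $F$ that separate $H'$ from $D$ form the set $A\setminus F^+$, which is strictly smaller than $A$. This contradicts minimality. ∎
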